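\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\bq}{\mathbb Q}
\newcommand{\bz}{\mathbb Z}
\newcommand{\co}{\mathcal O}
\newcommand{\et}{\mathrm{et}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\speci}{sp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[On the slope $[0,1)$-part of the specialization map]{On the slope $[0,1)$-part of the $p$-adic specialization map}
\author{}
\thanks{2020 Mathematics Subject Classification 14F30, 14F20}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For a proper semistable scheme over the integers of a $p$-adic field, Wu proved that the specialization map from rigid cohomology to $D_{crys}$ of \'etale cohomology is bijective in slopes $[0,1)$, where both sides are given by Witt vector cohomology. We give a short proof. The map comes from an inclusion of complexes which is an equality on forms of degree $0$, so Frobenius is divisible by $p$ on the quotient. Neither a slope spectral sequence nor the comparison theorem of Berthelot, Bloch and Esnault is used.
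\end{abstract}

\maketitle

\section{\bf Introduction}

\subsection{} Fix a finite extension $K$ of $\bq_p$, with ring of integers $R$ and residue field $k$, and put $K_0=W(k)[1/p]$ and $S=\Spec(R)$. For a proper flat $S$-scheme $X$ we write $X_s$ for the special fibre and $X_{\bar s}$, $X_{\bar\eta}$ for the two geometric fibres. For a prime $l\neq p$, specialization maps the cohomology of $X_{\bar s}$ to the inertia invariants in that of $X_{\bar\eta}$:
\[ \speci: H^i(X_{\bar s},\bq_l)\to H^i(X_{\bar\eta},\bq_l)^I. \]
This map is expected to be onto when $X$ is regular. The corresponding statement in equal characteristic is Deligne's local invariant cycle theorem \cite[3.6]{De}.

\subsection{} For $l=p$ and $X$ generically smooth, Wu \cite{Wu} defined a map of $\phi$-modules
\[ \speci': H^i_{rig}(X_s/k)\to D_{crys}(H^i(X_{\bar\eta},\bq_p)). \]
As in \cite[3.1]{Wu}, we call $X$ \emph{semistable} if it is regular and $X_s$ is a reduced normal crossing divisor whose components are smooth. In that case $\speci'$ is by definition the composite
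\begin{equation}\label{def}
H^i_{rig}(X_s/k)\xrightarrow{\ c\ } H^i_{HK}(X/S)^{N=0}\xrightarrow[\sim]{\ c_{st}\ } D_{crys}(H^i(X_{\bar\eta},\bq_p)).
\end{equation}
Here $H^i_{HK}$ is Hyodo--Kato cohomology \cite{HK}, $c$ is Chiarellotto's map \cite{Ch}, and $c_{st}$ is the $N=0$ part of Tsuji's isomorphism of $(\phi,N)$-modules $H^i_{HK}(X/S)\cong D_{st}(H^i(X_{\bar\eta},\bq_p))$ \cite{Ts}. Our purpose is to give a simpler proof of the main result of \cite{Wu}.

\begin{theorem}[{\cite[Thm.~1.1]{Wu}}]\label{main}
Let $X$ be proper and semistable over $S$. For every $i$, the map $\speci'$ and the projection $\pi$ to forms of degree $0$ induce isomorphisms of $\phi$-modules
\[ H^i(X_s,W\co_{X_s})_\bq\xleftarrow[\sim]{\ \pi\ } H^i_{rig}(X_s/k)^{[0,1)}\xrightarrow[\sim]{\ \speci'\ } D_{crys}(H^i(X_{\bar\eta},\bq_p))^{[0,1)}. \]
\end{theorem}

Wu computes the source and the target of $c$ separately. For the source he uses the theorem of Berthelot, Bloch and Esnault \cite[Thm.~1.1]{BBE}, which rests on alterations, on descent for Witt vector cohomology and on the slope spectral sequence. For the target he uses Lorenzon's degeneration of the logarithmic slope spectral sequence \cite{Lo}; see also \cite[\S2]{BER}. A comparison of three spectral sequences then shows that the two answers are compatible with $c$.

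We look at the cone of $c$ instead. The map $c$ is induced by an inclusion of complexes $B\subseteq A$, where $B$ is the kernel of the monodromy. Monodromy lowers the degree of forms, so $B$ contains everything of degree $0$. Hence Frobenius is divisible by $p$ on $A/B$, and $A/B$ contributes no slope below $1$. This proves the assertion about $\speci'$ without computing either side. The same observation, applied to the forms of positive degree in $B$, proves the assertion about $\pi$. From the theory of rigid and Hyodo--Kato cohomology we need only the facts that enter into the definition (\ref{def}), together with finite dimensionality.

The principle that forms of positive degree contribute only slopes $\geq1$ is due to Bloch \cite{Bl} and Illusie \cite[II.3]{Il}. The three lemmas below are standard, and we include their proofs. Our contribution is to apply this principle to $A/B$, which makes all three steps of Wu's argument unnecessary.

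Section \ref{prelim} contains two elementary slope estimates. In section \ref{spec} we recall the definition of $c$ and prove Theorem \ref{main}.

\section{\bf Preliminaries on slopes and $\phi$-complexes}\label{prelim}

Let $D$ be a finite dimensional $\bq_p$-vector space with a linear endomorphism $\phi$. Its \emph{slopes} are the valuations of the eigenvalues of $\phi$, where $v(p)=1$ and $v(0)=\infty$. We write $D^{[0,1)}$ for the sum of the primary components with slope in $[0,1)$. The functor $D\mapsto D^{[0,1)}$ is exact. For a $\phi$-module over $K_0$ these are the usual notions, since its Dieudonn\'e--Manin slope $\lambda$ part is the part on which the eigenvalues of $\phi^a$, $a=[k:\mathbb F_p]$, have valuation $a\lambda$ \cite{Ma}.

Let $Y$ be a proper $k$-scheme. By a \emph{$\phi$-complex} we mean an inverse system $C=(C_n)_{n\geq1}$, where $C_n$ is a bounded complex of sheaves of $\bz/p^n$-modules on $Y_\et$, together with a morphism of inverse systems of complexes $\phi:(C_{n+1})\to(C_n)$. Then $\phi$ acts on the $\bz_p$-module
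\[ H^i(C):=\varprojlim_n H^i(Y_\et,C_n). \]
We call $C$ \emph{finite} if all the groups $H^i(Y_\et,C_n)$ are finite and all the spaces $H^i(C)_\bq=H^i(C)\otimes\bq$ are finite dimensional over $\bq_p$.

Inverse limits of finite groups are exact. Therefore, if two terms of a levelwise short exact sequence of $\phi$-complexes are finite, then so is the third, and there is a long exact sequence of the spaces $H^i(-)_\bq^{[0,1)}$.

\begin{lemma}\label{div}
Let $C$ be a finite $\phi$-complex. If $\phi=p^r\psi$ for an integer $r\geq0$ and a morphism $\psi:(C_{n+1})\to(C_n)$, then all slopes of $H^i(C)_\bq$ are $\geq r$.
\end{lemma}

\begin{proof}
Suppose that $\psi$ has an eigenvalue $\alpha$ with $v(\alpha)<0$. The product $g(T)=\prod(1-T/\alpha')$ over the conjugates $\alpha'$ of $\alpha$ has the form $1-ph(T)$ with $h\in\bz_p[T]$. If $x\in H^i(C)$ and $g(\psi)x=0$, then $x=p^nh(\psi)^nx$ vanishes in $H^i(Y_\et,C_n)$ for every $n$, so $x=0$. Thus $g(\psi)$ is injective on $H^i(C)$, and hence on $H^i(C)_\bq$. This contradicts $g(\alpha)=0$.
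\end{proof}

The next lemma is a case of \cite[III, Thm.~2.2]{Bl} and \cite[Prop.~2.10]{BBE}. Over a finite field its proof takes a few lines.

\begin{lemma}\label{witt}
The $\phi$-complex $W\co_Y=(W_n\co_Y)$, with $\phi=F$, is finite, and all slopes of $H^i(Y,W\co_Y)_\bq$ lie in $[0,1)$.
\end{lemma}

\begin{proof}
Put $M=H^i(W\co_Y)$. The exact sequences
\begin{equation}\label{V}
0\to W_n\co_Y\xrightarrow{V}W_{n+1}\co_Y\to\co_Y\to0
\end{equation}
show that the groups $H^i(Y,W_n\co_Y)$ are finite and, in the limit, that $M/VM$ embeds in the finite group $H^i(Y,\co_Y)$. By Nakayama's lemma for compact modules \cite[Lemma 13.16]{Wa}, $M$ is finitely generated over $\bz_p[[V]]$. Since $pM=VFM\subseteq VM$, the determinant trick shows that $M$ is killed by a power series whose constant term is a power of $p$. By Weierstrass preparation \cite[Thm.~7.3]{Wa}, this nonzero series is the product of a power of $p$, a unit, and a monic polynomial $P$ whose roots have positive valuation. So $M_\bq$ is a finitely generated $\bq_p[V]/(P)$-module. It is therefore finite dimensional, and $FV=p$ shows that its slopes are $<1$. They are $\geq0$ by Lemma \ref{div}.
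\end{proof}

\section{\bf The $p$-adic specialization map in the semistable case}\label{spec}

Let $X$ be proper and semistable, and put $Y=X_s$. Order the components of $Y$, and let $Y^{(j)}$ be the disjoint union of their $j$-fold intersections. Sheaves on $Y^{(j)}$ are regarded as sheaves on $Y$ by direct image, which is exact.

\subsection{The Hyodo--Steenbrink complex}
We recall how $c$ is defined. The construction is due to Mokrane \cite[\S3]{Mo} and Chiarellotto \cite{Ch}. For the signs, and for the compatibility with Frobenius and with the transition maps, see Nakkajima's corrections and complements \cite{Na}.

The Hyodo--Steenbrink complex is the inverse system of bounded double complexes of $W_n(k)$-modules
\[ A_n^{q,j}=W_n\tilde\omega_Y^{q+j+1}/P_jW_n\tilde\omega_Y^{q+j+1},\qquad q,j\geq0. \]
We call $q$ the \emph{form degree}. Up to sign, the two differentials are $d$, of bidegree $(1,0)$, and the product with a logarithmic $1$-form $\theta$, of bidegree $(0,1)$. The operator $F:A_{n+1}^{q,j}\to A_n^{q,j}$ commutes with the transition maps and with $\theta$, and
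\begin{equation}\label{frob}
dF=pFd,\qquad \phi=p^qF\ \text{ in form degree } q.
\end{equation}
The second formula defines the Frobenius, and makes the total complex $A$ a $\phi$-complex. The definition of $c$ rests on two facts.

\begin{itemize}
\item[(a)] (\cite[3.15--3.18]{Mo}) The product with $\theta$ is a quasi-isomorphism from the Hyodo--Kato complex $W_n\omega_Y^\bullet$ to $A_n$, and identifies the $\phi$-modules $H^i_{HK}(X/S)$ and $H^i(A)_\bq$. The monodromy $N$ is induced by an endomorphism $\nu$ of $A$ of bidegree $(-1,1)$, given up to sign by the natural projections.
\item[(b)] (\cite[Prop.~1.8]{Ch}) Let $B=\ker(\nu)$. The Poincar\'e residue gives isomorphisms $B_n^{q,j}\cong W_n\Omega^q_{Y^{(j+1)}}$, compatible with $F$ and the transition maps. Up to sign, they turn the two differentials into $d$ and the \v Cech differential. Descent for the covering of $Y$ by its components \cite{Ch,Tz} then identifies the $\phi$-modules $H^i_{rig}(Y/k)$ and $H^i(B)_\bq$.
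\end{itemize}

The map $c$ is the one induced by the inclusion $B\subseteq A$. Both $A$ and $B$ are finite $\phi$-complexes: the sheaves $W_n\omega_Y^q$ and $W_n\Omega^q_{Y^{(j)}}$ are coherent over $W_n\co_Y$, and Hyodo--Kato and rigid cohomology are finite dimensional.

\subsection{Forms of degree $0$}
Let $B^{\geq1}\subseteq B$ be the subcomplex of form degree $\geq1$. By (b), the quotient $B^0=B/B^{\geq1}$ is the \v Cech complex
\[ W_n\co_{Y^{(1)}}\to W_n\co_{Y^{(2)}}\to\cdots. \]
It is a Mayer--Vietoris resolution (compare \cite[Cor.~2.3]{BBE}):

\begin{lemma}\label{mv}
The restriction map $W_n\co_Y\to B_n^0$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
The sequences (\ref{V}) for $Y$ and the $Y^{(j)}$ reduce us to $n=1$. Working \'etale locally, we may take $Y=\Spec k[t_1,\dots,t_m]/(t_1\cdots t_r)$. The augmented complex is then a direct sum indexed by the monomials $\mu$ not divisible by $t_1\cdots t_r$. The summand of $\mu$ is the augmented cochain complex of the simplex on the nonempty set $\{e\leq r: t_e\nmid\mu\}$, so it is acyclic.
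\end{proof}

The map $\pi:H^i_{rig}(Y/k)\to H^i(Y,W\co_Y)_\bq$ of Theorem \ref{main} is the one induced by $B\to B^0$. Like $c$, it is $K_0$-linear and commutes with $\phi$.

\subsection{Proof of Theorem \ref{main}}
Consider the exact sequences of $\phi$-complexes
\[ 0\to B\to A\to A/B\to0,\qquad 0\to B^{\geq1}\to B\to B^0\to0. \]
We know that $A$ and $B$ are finite, and $B^0$ is finite by Lemmas \ref{mv} and \ref{witt}. Hence $A/B$ and $B^{\geq1}$ are finite too.

Since $\nu$ lowers the form degree, it kills $A^{0,j}$ for all $j$. So $A/B$, like $B^{\geq1}$, is concentrated in form degrees $q\geq1$. On either of these two complexes we may therefore put
\[ \psi=p^{q-1}F\ \text{ in form degree } q. \]
This commutes with $\theta$, and by (\ref{frob}) we have $d\psi=p^qFd=\psi d$ and $\phi=p\psi$. Lemma \ref{div} gives
\[ H^i(A/B)_\bq^{[0,1)}=H^i(B^{\geq1})_\bq^{[0,1)}=0\quad\text{for all } i, \]
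and the two long exact sequences become isomorphisms
\[ H^i(B^0)_\bq^{[0,1)}\xleftarrow[\sim]{\ \pi\ }H^i_{rig}(Y/k)^{[0,1)}\xrightarrow[\sim]{\ c\ }H^i_{HK}(X/S)^{[0,1)}. \]
The left term is all of $H^i(Y,W\co_Y)_\bq$, by Lemmas \ref{mv} and \ref{witt}. The right term lies in the image of $c$, so it is killed by $N$ and equals $(H^i_{HK}(X/S)^{N=0})^{[0,1)}$. Composing with the isomorphism $c_{st}$ of (\ref{def}) proves the theorem. \qed

\begin{rem}
The resulting isomorphism between $H^i(Y,W\co_Y)_\bq$ and $D_{crys}(H^i(X_{\bar\eta},\bq_p))^{[0,1)}$ is the same as Wu's. Indeed, $A$ and $B$ agree in form degree $0$, so the projection $B\to B^0$ extends to $A$. The residue of $f\theta$ is $f|_{Y^{(1)}}$ for $f\in W_n\co_Y$. Hence $\pi$ is the composite of $c$ with the map induced by $W\omega_Y^\bullet\to W\co_Y$, and this last map is the one used in \cite[Lemma 3.1]{Wu}.
\end{rem}

\begin{rem}
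Wu conjectures that Theorem \ref{main} holds for all regular $X$ \cite[Conj.~1.3]{Wu}. In that generality Flach and Morin predicted an exact triangle of Clemens--Schmid type containing the specialization map \cite[Conj.~7.15]{FM}, and Binda, Gallauer and Vezzani have constructed such a triangle using rigid analytic motives \cite{BGV}. Our argument depends on the complex $A$, and we make no claim beyond the semistable case.
\end{rem}

\end{document}
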